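\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algo}{Algorithm}

\newcommand{\ub}{\bar p}
\newcommand{\OPT}{\textup{\textsc{Opt}}}
\newcommand{\ALG}{\textup{\textsc{Alg}}}
\newcommand{\SP}{\textup{\textsc{SortedPrefix}}}
\newcommand{\RL}{\textup{\textsc{RandomLevels}}}
\newcommand{\rdet}{\rho_{\mathrm{det}}}
\newcommand{\rrand}{\rho_{\mathrm{rand}}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Competitive Ratios for Scheduling with Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the adversarial model of scheduling with testing of D\"urr, Erlebach, Megow and Mei{\ss}ner. A job $j$ either runs for a known time $\ub_j$, or is first tested for one time unit and then runs for a time $p_j\le\ub_j$ that the test reveals. The goal is to minimize the sum of completion times on one machine. For arbitrary upper limits $\ub_j$, the best competitive ratios known were $2$ for deterministic and $1.7453$ for randomized algorithms. We give a deterministic algorithm with ratio $(1+\sqrt{3+2\sqrt5})/2\approx1.86676$ and a randomized algorithm with ratio $(27+6\sqrt3)/23\approx1.62575$. Both match known lower bounds, so the competitive ratio of the problem is now determined in both settings. The guarantees hold on every instance, with no additive term. Previously these ratios had been reached only for instances in which all upper limits are equal.
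\end{abstract}

\section{Introduction}

A scheduler that can pay for information has to decide how much of it to buy, and when. This decision is especially delicate if the payment is made in machine time, since every unfinished job waits while the information is collected.

D\"urr, Erlebach, Megow and Mei{\ss}ner~\cite{DEMM} proposed a clean worst-case model of this situation. There are $n$ jobs and one machine. Job $j$ can be executed in time $\ub_j$, its \emph{upper limit}. Alternatively, the machine can spend one time unit on \emph{testing} the job. The test reveals a value $p_j\in[0,\ub_j]$, and the job can be executed in time $p_j$ at any later moment. An algorithm knows the upper limits only. Its sum of completion times is compared with that of an optimal schedule for which all $p_j$ are known in advance.

They showed that the best deterministic competitive ratio lies between $1.8546$ and $2$, and the best randomized ratio between $1.6257$ and $1.7453$. They asked whether a deterministic algorithm can achieve a ratio below $2$ on arbitrary instances. In this paper we answer this question and close both gaps.

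\subsection{Motivation and applications}

The applications described in~\cite{DEMM} include optimizing a program before running it, compressing a file before sending it, and diagnosing a fault before repairing it. In each of them the jobs typically differ in their upper limits: programs have different unoptimized running times, and files have different sizes.

To our knowledge, all earlier guarantees below $2$ (deterministic) or below $1.7453$ (randomized) require \emph{uniform} instances, in which all upper limits coincide. In a uniform instance the untested jobs are indistinguishable, and an algorithm can tune its parameters to the one upper limit that occurs. With arbitrary upper limits it must also decide in which order to treat the jobs, and the adversary can combine jobs that call for different parameters. It is natural to ask whether this makes the worst case any worse. We show that it does not.

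\subsection{Our contribution}

Let
\[
\rdet=\frac{1+\sqrt{3+2\sqrt5}}{2}\approx1.86676
\qquad\text{and}\qquad
\rrand=\frac{27+6\sqrt3}{23}\approx1.62575 .
\]
We present a deterministic $\rdet$-competitive algorithm \SP\ and a randomized $\rrand$-competitive algorithm \RL. The guarantees hold for arbitrary upper limits and for every number of jobs. Table~\ref{tab:results} compares them with earlier work.

Both ratios are best possible. The matching lower bounds are not new: the deterministic one is due to Rozho\v{n}~\cite{Roz}, and the randomized one to D\"urr et al.~\cite{DEMM}. We include short proofs of both in order to keep the paper self-contained.

\begin{table}[tb]
\begin{center}
\begin{tabular}{l|l|l}
 & deterministic & randomized\\ \hline
lower bound & $1.8546$ \cite{DEMM}, $\rdet$ \cite{Roz} & $\rrand$ \cite{DEMM}\\
upper bound, uniform instances & $1.9338$* \cite{DEMM}, $\rdet$* \cite{Roz} & $\rrand$* \cite{Roz}\\
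upper bound, all instances & $2$ \cite{DEMM} & $1.7453$ \cite{DEMM}\\
\textbf{this paper}, all instances & $\rdet\approx1.86676$ (Thm~\ref{thm:det}) & $\rrand\approx1.62575$ (Thm~\ref{thm:rand})
\end{tabular}
\end{center}
\caption{Competitive ratios for the sum of completion times. A star marks a guarantee that holds in the limit $n\to\infty$.}
\label{tab:results}
\end{table}

Both algorithms are simple. \SP\ tests jobs in order of their upper limits. The jobs in an initial segment of this order are executed whatever their tests reveal. Such a forced prefix was used for uniform instances in~\cite{DEMM,Roz}. What is new is the rule for its length, which is given by the point where the sorted upper limits cross a fixed line. \RL\ draws one uniformly distributed number per job. This number decides both whether and when the job is tested. The algorithm does no sampling and never uses the test of one job to estimate another.

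In both analyses we write the cost as a sum over pairs of jobs. Some pairs violate the desired ratio, so the pairs cannot be bounded one by one. For \SP\ we bound the sum by a quadratic function whose saddle point describes the worst uniform instance, plus a correction for the larger upper limits. For \RL\ we show that the slack of the pairs is entrywise at least a positive semidefinite matrix. All calculations can be checked by hand.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the problem and sets up the accounting by pairs. Section~\ref{sec:det} treats deterministic algorithms and Section~\ref{sec:rand} randomized ones. In each of these two sections the algorithm comes first and the matching lower bound second.

\subsection{Related work}

Optimization with explorable uncertainty goes back to Kahan~\cite{Kahan}. Levi, Magnanti and Shaposhnik~\cite{LMS} introduced tests into stochastic scheduling. Besides the general bounds quoted above, D\"urr et al.~\cite{DEMM} gave the algorithm \textsc{UTE} for uniform instances with $p_j\in\{0,\ub_j\}$. The constant $\rdet$ first appeared as the ratio of \textsc{UTE} on that class.

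The closest work to ours is that of Rozho\v{n}~\cite{Roz}. For every fixed common upper limit, he determines the optimal deterministic and randomized ratios up to an additive $o(n^2)$ term. The maxima of his two curves are $\rdet$ and $\rrand$. Near the maximum, his deterministic algorithm is a version of \textsc{UTE} that, after the forced prefix, defers the jobs with $p_j>\min\{1,\ub_j-1\}$. We adopt the threshold $1$ from there. His randomized algorithm estimates the distribution of the processing times from a sample, and is asymptotically optimal on each uniform instance. Our theorems do not subsume these finer results for a fixed upper limit. They show that the two maxima remain valid for arbitrary upper limits and without an error term.

Albers and Eckl~\cite{AE} allowed job-dependent test times, and scheduled tests and executions from a common priority queue, as \RL\ does. The best ratios we know for that more general model are about $2.3166$ and, with randomization, $2.1523$~\cite{KLLWZ}. Buld and Schulz~\cite{BS} extended them to weighted jobs. The variant in which every job must be tested was introduced by Dogeas, Erlebach and Liang~\cite{DEL}; see~\cite{Roz,Buld} for recent tight analyses. Accounting by pairwise delays is standard in this literature~\cite{KLLWZ,DEL,Roz,Buld} and was used earlier in non-clairvoyant scheduling~\cite{MPT}.

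\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
An instance consists of $n$ jobs with real numbers $0\le p_j\le\ub_j$. A schedule is a sequence of non-preemptive \emph{operations}. Each job has either one operation, an untested execution of length $\ub_j$, or two: a test of length $1$ and a later execution of length $p_j$. The cost of a schedule is the sum of the completion times of the executions. An algorithm knows all $\ub_j$, and learns $p_j$ only by testing $j$. We write $\ALG$ for its cost and $\OPT$ for the optimal cost. It is \emph{$\rho$-competitive} if $\ALG\le\rho\,\OPT$ on every instance. For a randomized algorithm, the instance is fixed before the random choices are made, and $\ALG$ is the expected cost.

\paragraph{The optimal offline solution.}
The least time in which job $j$ can be dealt with is $s_j=\min\{\ub_j,1+p_j\}$. It is optimal to process the jobs in non-decreasing order of $s_j$~\cite{DEMM}, so
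\begin{equation}\label{eq:opt}
\OPT=\sum_j s_j+\sum_{i<j}\min\{s_i,s_j\}.
\end{equation}

\paragraph{Performance analysis.}
Idle time never helps, so we consider only schedules without it. Let $w_j$ be the total time that the algorithm spends on job $j$. Let $d_{ij}$ be the total time it spends on $i$ and $j$ until the first of these two jobs completes. This is the delay that $i$ causes to $j$ plus the delay that $j$ causes to $i$. Hence $\ALG=\sum_jw_j+\sum_{i<j}d_{ij}$. For a randomized algorithm, $w_j$ and $d_{ij}$ denote expected values. Given a target ratio $\rho$, we define the \emph{slack} of a job and of a pair by
\[
D_j=\rho s_j-w_j,\qquad K_{ij}=\rho\min\{s_i,s_j\}-d_{ij}.
\]
The algorithm is $\rho$-competitive if and only if the total slack
\[
\Phi=\rho\,\OPT-\ALG=\sum_jD_j+\sum_{i<j}K_{ij}
\]
is non-negative on every instance.

\paragraph{Simplifying the instance.}
The next two lemmas are forms of reductions from~\cite{DEMM}; see also~\cite{Buld} for the second.

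\begin{lemma}\label{lem:small}
Let $\rho\ge1$ and $t\le\rho$. Suppose that an algorithm first executes all jobs with $\ub_j\le t$ untested, in non-decreasing order of $\ub_j$, and then schedules the other jobs as if they formed the whole instance. If it is $\rho$-competitive on instances in which all upper limits exceed $t$, then it is $\rho$-competitive.
\end{lemma}
\begin{proof}
Let $\ub_i\le t$, and let $j$ be completed after $i$. Then $w_i=d_{ij}=\ub_i$. As $\ub_j\ge\ub_i$, both $s_i$ and $s_j$ are at least $\min\{\ub_i,1\}\ge\ub_i/\rho$. So $D_i\ge0$ and $K_{ij}\ge0$. The remaining terms of $\Phi$ add up to the total slack of the instance formed by the other jobs.
\end{proof}

\begin{lemma}\label{lem:concave}
Fix all data except $p_j$, and let $t\le\ub_j$. Suppose that, for every outcome of its random choices, an algorithm performs the same sequence of operations for all $p_j\in[0,t]$. Then the minimum of $\Phi$ over $p_j\in[0,t]$ is attained at $0$ or at $t$.
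\end{lemma}
\begin{proof}
On this interval $\ALG$ is affine in $p_j$, and $\OPT$ is concave by~\eqref{eq:opt}. So $\Phi$ is concave.
\end{proof}

We call $j$ a \emph{zero job} if $p_j=0$ and a \emph{positive job} otherwise. We write $y_+$ for $\max\{y,0\}$.

\section{Deterministic Algorithms}\label{sec:det}

In this section $\rho=\rdet$ and $r=\rho-1$. The product $\varphi=\rho r$ equals the golden ratio $(1+\sqrt5)/2$. We put $x_0=1/\varphi$ and $b_0=1/\rho^2$. Numerically,
\[
r\approx0.86676,\qquad r^2\approx0.75127,\qquad x_0\approx0.61803,\qquad b_0\approx0.28696 .
\]
Both the upper and the lower bound lead to the function
\[
F(x,b)=r-2x+r^2x^2+2b(\rho x-r)-b^2 .
\]
Here $x$ will be the fraction of positive jobs, and $b$ the fraction of jobs in the forced prefix.

\begin{lemma}\label{lem:saddle}
If $\xi=x-x_0$ and $\eta=b_0-b$, then $F(x,b)=r^2\xi^2-2\rho\xi\eta-\eta^2$.
\end{lemma}
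\begin{proof}
The quadratic parts agree, so it suffices to show that $F$ and its gradient vanish at $(x_0,b_0)$. First, $r^2x_0+\rho b_0=r/\rho+1/\rho=1$, so $\partial_xF=0$. Next, $\rho^2+r^2=1+2\varphi=\varphi^3$ gives $(\rho^2+r^2)x_0=\varphi^2=1+\rho r$. Subtracting the first identity yields $\rho x_0-b_0=r$, so $\partial_bF=0$. It also yields $rb_0=1-r^2$. The value at the stationary point is therefore $r-x_0-rb_0=r+r^2-1-1/\varphi=0$.
\end{proof}

\subsection{Algorithm \SP}

\begin{algo}[\SP]
Execute all jobs with $\ub_j\le\rho$ untested, in non-decreasing order of $\ub_j$. Number the remaining jobs $1,\dots,n$ so that $\ub_1\le\dots\le\ub_n$. Call job $j$ \emph{early} if
\begin{equation}\label{eq:early}
\frac jn\le b_0-\frac{\ub_j-\rho}{3},
\end{equation}
and \emph{late} otherwise. Test the jobs in the order $1,\dots,n$. Execute job $j$ directly after its test if it is early or if $p_j\le1$, and defer it otherwise. At the end, execute the deferred jobs in non-decreasing order of $p_j$, breaking ties by index.
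\end{algo}

By Lemma~\ref{lem:small} we may assume that all upper limits exceed $\rho$. By Lemma~\ref{lem:concave}, applied to one job at a time, we may also assume that every positive early job has $p_j=\ub_j$ and that every positive late job has $p_j\ge1$.

The early jobs form a prefix $1,\dots,k$, where $k\le b_0n<n$. Put
\[
b=k/n,\qquad \eta=b_0-b,\qquad \theta=\min\{\eta,(\ub_{k+1}-\rho)/3\},\qquad v=\rho+3\theta .
\]
Condition~\eqref{eq:early} holds for job $k$ (if $k\ge1$) and fails for job $k+1$. Hence
\begin{equation}\label{eq:v}
\ub_j\le v\ \text{ for early jobs},\qquad \ub_j\ge v\ \text{ for late jobs},\qquad 0\le\theta\le\eta\le\theta+1/n .
\end{equation}
Thus, whenever the prefix is noticeably shorter than $b_0n$, all late jobs have correspondingly larger upper limits. We show that this gain pays for the shorter prefix.

\subsubsection{Slack of jobs and pairs}

The \emph{excess} of a positive job $j$ is $e_j=\ub_j-\rho$ if $j$ is early, and $e_j=v-\rho$ if $j$ is late. By~\eqref{eq:v}, the excesses lie in $[0,3\theta]$ and are non-decreasing in $j$. A late job is \emph{medium} if $1\le p_j<v-1$. Medium jobs exist only if $v>2$. Note that
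\begin{equation}\label{eq:size}
s_j\ge\max\{p_j,\rho+e_j\}\quad\text{for every positive job that is not medium,}
\end{equation}
while a medium job has $s_j=1+p_j\ge2$. Finally, let $\gamma=2\rho-1-rv$. As $v\le\rho+3b_0<2.728$, we have $\gamma>0.368$.

\begin{lemma}\label{lem:table}
A zero job has $D_i=r$. A positive job has $D_i\ge\varphi-1+re_i$, and this bound increases by $\gamma$ if the job is medium. For $i<j$, the slack $K_{ij}$ is at least the value in the following table.
\begin{center}
\upshape
\begin{tabular}{c|l|l|l|l}
 & job $i$ & job $j$ & bound on $K_{ij}$ & correction\\ \hline
(a) & zero & any & $r$ & \\
(b) & positive, early & zero & $-1-e_i$ & \\
(c) & positive, early & positive & $\varphi-1+re_i$ & $-\rho(v-2)$ if $j$ is medium\\
(d) & positive, late & zero & $r-1$ & \\
(e) & positive, late & positive & $\varphi-2+re_i$ & $+\gamma$ if $i$ or $j$ is medium
\end{tabular}
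\end{center}
\end{lemma}
\begin{proof}
Every job has $w_i=1+p_i$, and a zero job has $s_i=1$. For a positive job that is not medium, \eqref{eq:size} gives $D_i\ge rs_i-1\ge\varphi-1+re_i$. For a medium job, $D_i=r(1+p_i)\ge2r=rv-1+\gamma$, and $rv=\varphi+re_i$.

In cases (a), (b) and (d) we have $\min\{s_i,s_j\}=1$, and $d_{ij}$ equals $1$, $1+\ub_i$ and $2$, respectively. In case (d) this holds both if $p_i=1$ and if $i$ is deferred.

In case (c) we have $d_{ij}=1+\ub_i$ and $s_i=\ub_i$. If $j$ is not medium, then $s_j\ge\ub_i$ by~\eqref{eq:size}, so $K_{ij}=r\ub_i-1$. If $j$ is medium, then $s_j\ge2\ge\ub_i-(v-2)$.

In case (e) let $p=\min\{p_i,p_j\}\ge1$. Either $p_i=1$ and $d_{ij}=2$, or both jobs are tested and then a job of length $p$ is executed. So $d_{ij}\le2+p$. If neither job is medium, then $\min\{s_i,s_j\}\ge\max\{p,v\}$ and hence $K_{ij}\ge rv-2$. Otherwise $\min\{s_i,s_j\}=1+p$, and $K_{ij}\ge\rho(1+p)-2-p\ge2\rho-3=rv-2+\gamma$.
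\end{proof}

\subsubsection{Total slack}

Let $X=xn$ be the number of positive jobs, and define
\[
\sigma=r+r^2x-b,\qquad
h=\min_{0\le B\le b}\bigl\{r(x-b+B)^2-2B(1-x)\bigr\},\qquad
\mu=\frac{\rho^2(v-2)_+^2\,b^2}{\gamma}.
\]

\begin{lemma}\label{lem:total}
The total slack satisfies $2\Phi/n^2\ge F(x,b)+\eta\min\{\sigma,3h\}-\mu$.
\end{lemma}
\begin{proof}
We add up the bounds of Lemma~\ref{lem:table} in three groups: the constant terms $\Phi_0$, the terms $\Phi_1$ that contain an excess, and the corrections $\Phi_2$ for medium jobs. Let $a\le k$ be the number of positive early jobs, and let $Y=X-a$ be the number of positive late jobs.

\emph{Constant terms.} Let $\chi_i=1$ if $i$ is positive and $\chi_i=0$ otherwise. The constant term of a pair $i<j$ is $r+\varphi\chi_i\chi_j-\rho\chi_i$ if $i$ is early, and $r+(\varphi-\rho)\chi_i\chi_j-\chi_i$ if $i$ is late. Therefore
\[
\Phi_0=r\binom n2+\varphi\binom X2-\rho\binom Y2-\rho\sum_{i\le k}\chi_i(n-i)-\sum_{i>k}\chi_i(n-i)+r(n-X)+(\varphi-1)X .
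\]
The two sums are at most $an-a(a+1)/2$ and $Y(n-k)-Y(Y+1)/2$, respectively. This gives
\[
2\Phi_0\ge rn^2+\varphi X^2+r(n-X)+(\varphi-1)X+Q(a),
\]
where
\[
Q(a)=\rho a^2-2\rho an-r(X-a)^2-2(X-a)(n-k)+(X-a).
\]
For $a\le k$ we have $Q'(a)=2r(X-n)+2(a-k)-1<0$. So the polynomial $Q$ satisfies $Q(a)\ge Q(k)$, whether or not $X\ge k$. Substituting $k$ for $a$ and using $\varphi-r=r^2$, we obtain
\[
2\Phi_0\ge n^2F(x,b)+n\sigma .
\]

\emph{Excess terms.} For $0\le t<3\theta$, let $W(t)$ be the number of positive jobs with excess greater than $t$. These include all $Y$ positive late jobs, so $W(t)-Y$ of them are early. Each of these early jobs is followed by at most $n-X$ zero jobs. As the excesses are non-decreasing,
\[
\Phi_1\ge\int_0^{3\theta}\Bigl(r\,\frac{W(t)(W(t)+1)}2-(W(t)-Y)(n-X)\Bigr)\,dt .
\]
Let $B=(W(t)-X+k)/n$. From $X-k\le Y\le W(t)\le X$ we get $0\le B\le b$ and $W(t)-Y\le Bn$. The integrand is thus at least $n^2h/2$, and $2\Phi_1\ge3\theta hn^2$.

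\emph{Corrections.} If there are $M$ medium jobs, then
\[
2\Phi_2\ge\gamma M(M+1)-2\rho(v-2)_+kM\ge-\rho^2(v-2)_+^2k^2/\gamma=-\mu n^2 .
\]

Together, $2\Phi/n^2\ge F(x,b)+\sigma/n+3\theta h-\mu$. We have $\sigma\ge r-b_0>0$, so~\eqref{eq:v} gives
\[
\sigma/n+3\theta h\ge(\eta-\theta)\sigma+\theta\cdot3h\ge\eta\min\{\sigma,3h\}.\qedhere
\]
\end{proof}

\subsubsection{Competitive ratio}

\begin{theorem}\label{thm:det}
For scheduling with testing with arbitrary upper limits, \SP\ has competitive ratio at most $\rdet=(1+\sqrt{3+2\sqrt5})/2$ for the sum of completion times.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:total} it suffices to prove
\[
\mu\le0.19\eta,\qquad F(x,b)+\eta\sigma\ge0.19\eta,\qquad F(x,b)+3\eta h\ge0.19\eta .
\]
We use Lemma~\ref{lem:saddle} with $\xi=x-x_0$, and the fact that $0\le\eta\le b_0<0.287$.

\emph{First inequality.} We may assume that $t=v-2$ is positive. From $v\le\rho+3(b_0-b)$ we get $t\le3\eta$ and $3b\le0.728-t$. Hence
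\[
tb^2\le\frac{t(0.728-t)^2}{9}\le\frac{4\cdot0.728^3}{243}<0.0064,
\qquad\text{so}\qquad
\mu\le\frac{3.485\cdot3\eta\cdot0.0064}{0.368}\le0.19\eta .
\]

\emph{Second inequality.} We have $\sigma=\sigma_0+r^2\xi+\eta$, where $\sigma_0=r+r^2x_0-b_0>1.044$. Minimizing over $\xi$ gives
\[
F(x,b)+\eta\sigma=r^2\xi^2-(2\rho-r^2)\xi\eta+\sigma_0\eta
\ge\sigma_0\eta-\frac{(2\rho-r^2)^2}{4r^2}\,\eta^2\ge(1.044-2.96\eta)\eta\ge0.19\eta .
\]

\emph{Third inequality.} Let $B\in[0,b]$ attain the minimum in the definition of $h$. Put $g=x_0-b+B$ and $z=1-x_0$. Then
\[
h=r(g+\xi)^2-2B(z-\xi)\ge rg^2-2Bz+2\xi(rg+B).
\]
With $A=\rho-3(rg+B)$ it follows that
\[
F(x,b)+3\eta h\ge r^2\xi^2-2A\xi\eta-\eta^2+3\eta(rg^2-2Bz)\ge-\Bigl(1+\frac{A^2}{r^2}\Bigr)\eta^2+3\eta(rg^2-2Bz).
\]
The number $rg+B$ lies between $r(x_0-b_0)>0.286$ and $rx_0+b_0<0.823$. So $|A|<1.01$ and $1+A^2/r^2<2.36$. Moreover, $rg^2\ge2zg-z^2/r$ and $g-B=x_0-b_0+\eta$, so
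\[
rg^2-2Bz\ge2z(x_0-b_0)-z^2/r+2z\eta\ge0.084+0.76\eta .
\]
Hence $F(x,b)+3\eta h\ge(0.252-0.08\eta)\eta\ge0.19\eta$.
\end{proof}

\subsection{Deterministic lower bound}

The bound in the next theorem is due to Rozho\v{n}~\cite{Roz}. The proof we give uses the adversary of D\"urr et al.~\cite{DEMM}, except that untested executions are left out when deciding at which moment to stop revealing long jobs.

\begin{theorem}\label{thm:detLB}
For every deterministic algorithm and every $n$, there is an instance with $n$ jobs, $\ub_j=\rdet$ and $p_j\in\{0,\rdet\}$, on which $\ALG\ge(\rdet-O(1/n))\,\OPT$.
\end{theorem}
\begin{proof}
Let $X$ count the tests made so far, and let $Z$ count the jobs on which no operation has been performed yet. In a first stage, every job that is tested gets $p_j=\rho$, and every job that is executed untested gets $p_j=0$. The stage ends after the first operation that makes $X\ge x_0(X+Z)$. This happens at the latest when $Z=0$. The $Z$ remaining jobs get $p_j=0$. From now on $X$ and $Z$ denote the values at the end of the stage, and $m=X+Z$. One operation raises $X-x_0(X+Z)$ by at most $1$, so $0\le X-x_0m<1$.

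As $\OPT\ge n^2/2$ and $D_j\le\rho^2$, it suffices to show that $\sum_{i<j}K_{ij}\le O(n)$. Consider a pair containing a job that was executed untested in the first stage. Then $\min\{s_i,s_j\}=1$. The first job of the pair to complete does so in the first stage, and every job completed in that stage takes time at least $\rho$. Hence $K_{ij}\le0$.

The other pairs are formed from the $X$ positive jobs and the last $Z$ zero jobs, and we may assume $m\ge1$. Say that $k$ of the positive jobs are \emph{finished} at the end of the first stage, and that the other $X-k$ are \emph{pending}. We have the following bounds.
\begin{center}
\begin{tabular}{l|c|c|c}
pair & $\min\{s_i,s_j\}$ & $d_{ij}\ge$ & $K_{ij}\le$\\ \hline
zero, zero & $1$ & $1$ & $r$\\
finished, zero & $1$ & $1+\rho$ & $-1$\\
finished, any positive & $\rho$ & $1+\rho$ & $\varphi-1$\\
pending, zero & $1$ & $2$ & $r-1$\\
pending, pending & $\rho$ & $2+\rho$ & $\varphi-2$
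\end{tabular}
\end{center}
Up to $O(m)$, twice the sum of the last column over all these pairs is
\[
rZ^2-2kZ+(\varphi-1)X^2-(X-k)^2+2(r-1)(X-k)Z=m^2F(X/m,k/m).
\]
By Lemma~\ref{lem:saddle}, $F(x,b)\le(r^2+\rho^2)(x-x_0)^2$ for every $b$. So this expression is at most $r^2+\rho^2$.
\end{proof}

\section{Randomized Algorithms}\label{sec:rand}

In this section $\rho=\rrand$ and $r=\rho-1=2/(3\sqrt3-2)\approx0.62575$. We put
\[
c=\sqrt\rho-1\approx0.27505,\qquad L=\frac{1+\sqrt3}2\approx1.36603,\qquad T=2L+1=2+\sqrt3 .
\]
Using $1/L=\sqrt3-1$ and $L^2=1+\sqrt3/2$, one checks that
\begin{equation}\label{eq:ids}
r=2c+c^2,\qquad rT-2=\frac r{L^2},\qquad r+\frac rL=\frac{1+rL^2}2 .
\end{equation}

\subsection{Algorithm \RL}

\begin{algo}[\RL]
Execute all jobs with $\ub_j\le1$ untested, in non-decreasing order of $\ub_j$. For every other job $j$, draw $\tau_j$ independently and uniformly from $[T-1/c,\,T]\approx[0.096,\,3.732]$. If $\tau_j<\ub_j$, insert the test of $j$ into a priority queue at \emph{level} $\tau_j$. Otherwise insert the untested execution of $j$ at level $\ub_j$.

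Repeatedly remove and perform an operation of lowest level, breaking ties by index. After a test of job $j$, execute $j$ at once if $p_j\le\max\{1,\tau_j\}$. Otherwise insert the execution of $j$ at level $p_j$.
\end{algo}

By Lemmas~\ref{lem:small} and~\ref{lem:concave} we may assume that all upper limits exceed $1$ and that every positive job has $p_j\ge1$. We ignore events of probability zero, such as two $\tau_j$ being equal or some $\tau_j$ being equal to a number in the instance.

Let $H(t)=\Pr[\tau_j<t]$ and $S(t)=1-H(t)$. Then $H(0)=0$, and $S(t)=c(T-t)_+$ for $t\ge1$. We will repeatedly use that
\begin{equation}\label{eq:amgm}
(t-y)S(t)\le c(T-y)^2/4\qquad\text{for } t\ge1 \text{ and } y\le T .
\end{equation}
The right-hand side is $cL^2$ for $y=1$, and $3c/4<0.207$ for $y=2$.

\subsubsection{Cost of \RL}

A single job has
\begin{equation}\label{eq:w}
w_j=H(\ub_j)(1+p_j)+S(\ub_j)\ub_j .
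\end{equation}
For a pair of jobs, named so that $p_i\le p_j$, we write
\[
m=\min\{\ub_i,\ub_j\},\qquad p=p_i,\qquad p'=\min\{p_j,m\}.
\]
Then $p\le p'\le m$ and $\min\{s_i,s_j\}=\min\{m,1+p\}$. Let $\lambda=p$ if $p>1$, and $\lambda=0$ otherwise. Define $\lambda'$ from $p'$ in the same way, and put $a=H(\lambda)$ and $a'=H(\lambda')$.

\begin{lemma}\label{lem:pair}
We have $d_{ij}\le m+2H(m)$ and
\begin{equation}\label{eq:d}
d_{ij}=1+\frac{p+p'}2+\frac{a^2+a'^2}2-\frac{(p'-p)a'^2}2+S(m)^2\Bigl(m-1-\frac{p+p'}2\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The operations are performed in non-decreasing order of level, where an immediate execution has the level of its test. One of the two jobs completes at level at most $m$. If we lower both upper limits to $m$ and lower $p_j$ to $p'$, nothing changes below level $m$. If both jobs reach level $m$ unfinished, the first execution has length $m$ both before and after this change. So we may assume that $\ub_i=\ub_j=m$ and $p_j=p'$. If tested, job $i$ is executed at level $\max\{\tau_i,\lambda\}$, and job $j$ at level $\max\{\tau_j,\lambda'\}$.

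The time $d_{ij}$ consists of some tests and one execution. Each job is tested with probability $H(m)$, and the execution has length at most $m$. This proves the inequality.

No test precedes the first completion if $\tau_i,\tau_j>m$. Two tests precede it if $\tau_i<\tau_j<\lambda$ or $\tau_j<\tau_i<\lambda'$. In all other cases there is one test. The expected number of tests is thus $1-S(m)^2+(a^2+a'^2)/2$.

For the length of the first execution there are four cases.
\begin{itemize}
\item If $\tau_i<\lambda'$, the length is $p$. The probability is $a'$.
\item If $\tau_j<\lambda'<\tau_i$, the length is $p'$. The probability is $a'(1-a')$.
\item If $\lambda'<\min\{\tau_i,\tau_j\}<m$, the job tested first is executed at once. By symmetry, the expected length is $(p+p')/2$. The probability is $(1-a')^2-S(m)^2$.
\item If $\tau_i,\tau_j>m$, the length is $m$. The probability is $S(m)^2$.
\end{itemize}
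Ties between executions do not matter, because tied executions have equal lengths. The expected length is therefore
\[
\frac{p+p'}2-\frac{(p'-p)a'^2}2+S(m)^2\Bigl(m-\frac{p+p'}2\Bigr),
\]
and adding the tests gives~\eqref{eq:d}.
\end{proof}

\subsubsection{Slack of pairs}

For $t\ge1$ let
\[
\omega(t)=\frac r{L^2}-cS(t).
\]
This function is non-decreasing, and $0.128<\omega(t)<0.336$. We give each job a signed weight: $\eps_j=-L$ if it is a zero job, and $\eps_j=1$ if it is positive. The next lemma is the core of the analysis.

\begin{lemma}\label{lem:kernel}
Every pair of jobs satisfies $K_{ij}\ge\eps_i\eps_j\,\omega(\min\{\ub_i,\ub_j\})$.
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{lem:pair} and distinguish four cases.

\emph{Case 1: two zero jobs.} By~\eqref{eq:d} and~\eqref{eq:amgm},
\[
K_{ij}=r-S(m)^2(m-1)\ge r-cL^2S(m)=L^2\omega(m).
\]

\emph{Case 2: one zero job and one positive job.} Here $p=a=0$ and $1\le p'\le m$. We have $(p'-1)a'^2=(p'-1)H(p')^2$, also if $p'=1$. So~\eqref{eq:d} becomes $d_{ij}=\frac32+G-cLS(m)$, where
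\[
G=(p'-1)\Bigl(S(p')-\frac{S(p')^2}2\Bigr)+S(m)^2\Bigl(m-1-\frac{p'}2\Bigr)+cLS(m).
\]
By the last identity in~\eqref{eq:ids},
\[
K_{ij}+L\omega(m)=r+\frac rL-\frac12-G=\frac{rL^2}2-G .
\]
We must show that this is non-negative. The value of $G$ does not change if we cap $p'$ and $m$ at $T$. So we can write $p'=L+1+\alpha$ and $m=L+1+\beta$ with $|\alpha|,|\beta|\le L$. Then $S(p')=c(L-\alpha)$ and $S(m)=c(L-\beta)$, so that
\[
G=c(L^2-\alpha^2)+c^2\Bigl[-\frac{(L+\alpha)(L-\alpha)^2}2+(L-\beta)^2\Bigl(\frac{L-1-\alpha}2+\beta\Bigr)+L(L-\beta)\Bigr].
\]
The constant term is $cL^2+c^2L^2/2=rL^2/2$, and the linear terms cancel. What remains is
\[
\frac{rL^2}2-G=c^2\Bigl[\Bigl(\frac1c-\frac{L-\alpha}2\Bigr)\alpha^2-L\alpha\beta+\Bigl(\frac{3L+1+\alpha}2-\beta\Bigr)\beta^2\Bigr].
\]
The coefficient of $\alpha^2$ is at least $1/c-L>2$, and the coefficient of $\beta^2$ is at least $1/2$. The bracket is thus at least $2\alpha^2-L\alpha\beta+\beta^2/2$. This is non-negative because $L<2$.

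\emph{Case 3: two positive jobs with $m\le1+p$.} By Lemma~\ref{lem:pair}, $K_{ij}\ge rm-2H(m)$. For $m\le T$, the identities~\eqref{eq:ids} give
\[
rm-2H(m)=rT-2-(r-2c)(T-m)=\omega(m).
\]
For $m>T$ we have $rm-2H(m)>rT-2=\omega(m)$.

\emph{Case 4: two positive jobs with $m>1+p$.} Here $p\ge1$ and $m>2$. We rewrite~\eqref{eq:d} as
\[
d_{ij}=1+p+\frac12+\frac{a^2}2+(p'-p-1)\frac{1-a'^2}2+S(m)^2\Bigl(m-1-\frac{p+p'}2\Bigr)
\]
and bound the last three terms. The function $H^2/2$ has slope at most $c$, and $H(1)=1-2cL<0.249$. So $a^2/2\le0.032+c(p-1)$. The next term is positive only if $p'>2$, and then it is at most $(p'-2)S(p')<0.207$ by~\eqref{eq:amgm}. The last term is at most $S(2)\,(m-2)S(m)<0.477\cdot0.207<0.099$. As $r>c$, we obtain
\[
K_{ij}\ge r(1+p)-0.838-c(p-1)\ge2r-0.838>0.41>\omega(m).\qedhere
\]
\end{proof}

\subsubsection{Competitive ratio}

The matrix with entries $\omega(\min\{\ub_i,\ub_j\})$ is positive semidefinite. So Lemma~\ref{lem:kernel} already implies the ratio $\rho$ up to an additive $O(n)$ term. To remove this term we use the slack of single jobs.

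\begin{lemma}\label{lem:diag}
Every job has $D_j\ge0$. Moreover, $D_j-\eps_j^2\omega(\ub_j)/2$ is at least $-0.08L$ for a zero job, and at least $0.2$ for a positive job.
\end{lemma}
\begin{proof}
For a zero job, \eqref{eq:w} and~\eqref{eq:amgm} give $D_j=r-S(\ub_j)(\ub_j-1)\ge r-cL^2>0$. Applying~\eqref{eq:amgm} with $y=1+cL^2/2$ gives
\[
D_j-\frac{L^2\omega(\ub_j)}2=\frac r2-S(\ub_j)\Bigl(\ub_j-1-\frac{cL^2}2\Bigr)\ge\frac r2-\frac c4\Bigl(2L-\frac{cL^2}2\Bigr)^2>0.3128-0.4214>-0.08L .
\]
Now let $j$ be positive. If $\ub_j\le1+p_j$, then $s_j=\ub_j$ and $w_j\le\ub_j+H(\ub_j)$. As $r>c$, we get $D_j\ge r\ub_j-H(\ub_j)\ge r-H(1)>0.37$. If $\ub_j>1+p_j$, then $D_j=r(1+p_j)-S(\ub_j)(\ub_j-1-p_j)\ge2r-0.207>1$. The claim follows since $\omega(\ub_j)/2<0.17$.
\end{proof}

\begin{theorem}\label{thm:rand}
For scheduling with testing with arbitrary upper limits, \RL\ has competitive ratio at most $\rrand=(27+6\sqrt3)/23$ for the sum of completion times.
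\end{theorem}
\begin{proof}
If all jobs are zero jobs, then every term of $\Phi$ is non-negative by Lemmas~\ref{lem:kernel} and~\ref{lem:diag}. So assume that there is a positive job, and let $E=\sum_j\eps_j$. Since $\omega$ is non-decreasing and piecewise linear,
\[
\sum_{i,j}\eps_i\eps_j\,\omega(\min\{\ub_i,\ub_j\})=\omega(1)E^2+\int_1^\infty\omega'(t)\Bigl(\sum_{j:\,\ub_j>t}\eps_j\Bigr)^2dt\ge0.128E^2 .
\]
The sum on the left ranges over all ordered pairs, including those with $i=j$. Lemma~\ref{lem:kernel} therefore gives
\[
\Phi\ge0.064E^2+\sum_j\Bigl(D_j-\frac{\eps_j^2\omega(\ub_j)}2\Bigr).
\]
By Lemma~\ref{lem:diag}, the $j$-th summand is at least $0.08\eps_j$, and for a positive job it is at least $0.08\eps_j+0.12$. Hence
\[
\Phi\ge0.064E^2+0.08E+0.12\ge0.12-0.025>0.\qedhere
\]
\end{proof}

\subsection{Lower bound for randomized algorithms}

The next theorem and the input distribution in its proof are due to D\"urr et al.~\cite{DEMM}. We argue by pairs in place of their induction.

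\begin{theorem}\label{thm:randLB}
For every randomized algorithm and every $n$, there is a uniform instance with $n$ jobs and $p_j\in\{0,\ub_j\}$ on which $\ALG\ge(\rrand-O(1/n))\,\OPT$.
\end{theorem}
\begin{proof}
Let $q=1-1/\sqrt3$ and $\ub_j=1/q$. Independently for each job, let $p_j=0$ with probability $q$, and $p_j=1/q$ otherwise. Fix a pair $i,j$, the random choices of the algorithm, and the processing times of all other jobs. We claim that $\mathbb E[d_{ij}]\ge1/q$.

This is clear if the first operation on the pair is an untested execution. Otherwise it is a test, which costs $1$ and reveals a positive job with probability $1-q$. In that event, the next operation on the pair is either an execution of length $1/q$ or the test of the other job. The second test costs $1$, and with probability $1-q$ it leaves only executions of length $1/q$. Either way, the expected further cost is at least $1+(1-q)/q=1/q$. So $\mathbb E[d_{ij}]\ge1+(1-q)/q=1/q$, as claimed.

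Thus $\mathbb E[\ALG]\ge\binom n2/q$, while~\eqref{eq:opt} gives $\mathbb E[\OPT]=\binom n2\bigl(1+(1-q)^3/q\bigr)+O(n)$. The ratio of the leading terms is
\[
\frac1{q+(1-q)^3}=\frac{3\sqrt3}{3\sqrt3-2}=\rrand .
\]
Some instance in the support has a ratio of at least $\mathbb E[\ALG]/\mathbb E[\OPT]$.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:det}, \ref{thm:detLB}, \ref{thm:rand} and~\ref{thm:randLB} determine the competitive ratio of scheduling with unit-time tests for the sum of completion times. It is $(1+\sqrt{3+2\sqrt5})/2$ for deterministic algorithms and $(27+6\sqrt3)/23$ for randomized ones. The lower bounds use only uniform instances with two processing times and arbitrarily many jobs. Hence neither restricting to such instances nor allowing an additive $o(n^2)$ term changes the two values.

The optimal ratios for job-dependent test times~\cite{AE,KLLWZ} and for weighted jobs~\cite{BS} remain open, as our proofs use unit tests and unit weights throughout. \RL\ treats every job independently, so it has natural analogues in those models. It would be interesting to know whether a semidefinite bound like Lemma~\ref{lem:kernel} brings the ratio below $2$ there.

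\end{document}
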